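\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\bf The radius of the ambient sphere as the spectral parameter
for all integrable Weingarten surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all analytic classes of Weingarten surfaces in $S^3$, $\E^3$ and
$H^3$ whose Gauss-Weingarten equations admit an $sl(2)$-valued extension
with a nonremovable parameter. No bound is imposed on the order of the
derivatives in the linear problem. These classes are exactly those for
which the curvature $1/R^2$ of the ambient space is a spectral parameter.
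Besides the linear Weingarten surfaces, which include surfaces of constant
mean curvature, they form a family in which $1/R^2$ is a quartic polynomial
in the parameter. For the generic members of this family the spectral
parameter is unique. The Sym formula follows in the limit
$R\rightarrow\infty$.
\end{abstract}

\vspace{1cm}

\noindent {\it Mathematics Subject Classification 2020:}
\par Primary 53A05, Secondary 37K25, 53A35, 53C42.

\noindent {\it Key words and phrases:} \par
integrable systems, Weingarten surfaces, spectral parameter, Sym formula,
Lawson correspondence, gauge cohomology

\pagebreak

The methods of soliton theory apply to a nonlinear system when it is the
compatibility condition for a linear problem with a parameter which no
gauge transformation removes \cite{RS}. Surface theory offers many linear
problems, namely the Gauss-Weingarten equations, but they come without a
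parameter. Once a parameter has been found, the surfaces are recovered by
the Sym formula \cite{Sym}. Two questions arise: for which classes of
surfaces does the parameter exist, and what is its geometric meaning?

Doliwa and Santini \cite{DS} answered the second question for motions of
curves. If a curve moves on a sphere and its dynamics does not depend on
the radius $R$, then $1/R$ is a spectral parameter. Cie\'sli\'nski
\cite{Ci} showed that the radius plays the same role for surfaces of
constant mean curvature in $S^3$, and obtained the Sym formula as
$R\rightarrow\infty$. The underlying family of surfaces is the Lawson
correspondence \cite{La}, which is known to extend to linear Weingarten
surfaces \cite{BHR}.

For Weingarten surfaces in $\E^3$ the first question was studied by Baran
and Marvan \cite{BM1,BM2}. They found integrable classes which are not
linear Weingarten, and described them by an ordinary differential equation
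of third order. They proved that the list is complete under the assumption
that the normal form of the linear problem contains derivatives of at most
first order. That proof is a computer calculation, and they point out that
they have no other. A recent account of the subject \cite{Ma2} still refers
to this classification.

In this paper we consider Weingarten surfaces in all three space forms. Our
main result is that the mechanism of \cite{Ci} accounts for every
integrable class: if a spectral parameter of any finite order can be
inserted, then the radius is a spectral parameter. We list these classes
and derive the Sym formula for them. In particular, the classification of
\cite{BM2} is freed from the bound on the order, proved by hand, and
extended to $S^3$ and $H^3$.

Let $c$ be the curvature of the ambient space, so that $c=1/R^2$ for the
sphere. All considerations are local. A {\it Weingarten class} is given by
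an analytic relation $k_1=k_1(w)$, $k_2=k_2(w)$ between the principal
curvatures. We assume $k_1\neq k_2$ and $k_1'k_2'\neq0$, where the prime
means $\p/\p w$. The Codazzi equations do not contain $c$ and can be
integrated in the classical way (compare \cite{BM2}). In suitable curvature
coordinates
\be \label{forms}
 I=u^2dx^2+v^2dy^2 \ , \qquad II=pu\,dx^2+qv\,dy^2 \ ,
\ee
where $u,v,p=k_1u,q=k_2v$ are functions of $w$ satisfying
\be \label{Cod}
 u'=av \ , \quad p'=aq \ , \quad v'=bu \ , \quad q'=bp \ , \qquad pv-qu=1 \ ,
\ee
with $a=-u^2k_1'$ and $b=v^2k_2'$. Conversely, any analytic solution of
\rf{Cod} with $abuv\neq0$ defines a class. The surfaces of the class
correspond to the solutions $w(x,y)$ of the Gauss equation
\be \label{Gauss}
 (bw_x)_x+(aw_y)_y+S=0 \ .
\ee
Here and below
\be \label{PQS}
 P:=p^2+cu^2 \ , \qquad Q:=q^2+cv^2 \ , \qquad S:=pq+cuv \ .
\ee
By \rf{Cod} these functions satisfy
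\be \label{sys}
 P'=2aS \ , \quad Q'=2bS \ , \quad S'=aQ+bP \ , \qquad PQ-S^2=c \ .
\ee
Neither $P=u^2(k_1^2+c)$ nor $Q=v^2(k_2^2+c)$ vanishes identically.

We write the Gauss-Weingarten equations in spinor form. Let
$2e_1,2e_2,2e_3$ be the quaternion units, so that $[e_1,e_2]=e_3$ and
cyclically. Over $\C$ they span $\g\simeq sl(2,\C)$. On the plane $\Pi$
spanned by $e_1,e_2$ we use the bilinear scalar product and the
determinant, with $e_1\wedge e_2=1$. The map $J:=\ad e_3$ rotates $\Pi$ by
a right angle, and for $X,Y\in\Pi$
\[
 [X,Y]=(X\wedge Y)e_3 \ , \qquad X\wedge JY=X\cdot Y \ , \qquad
 X\cdot JY=-X\wedge Y \ .
\]
We choose $k$ with $k^2=c$ and put $X:=pe_1+kue_2$, $Y:=qe_1+kve_2$. Then
\[
 X'=aY \ , \quad Y'=bX \ , \quad X\cdot X=P \ , \quad Y\cdot Y=Q \ , \quad
 X\cdot Y=S \ , \quad X\wedge Y=k \ .
\]
The linear problem is $d\Psi=\Psi\alpha$, where
\be \label{alpha}
 \alpha=\omega e_3+X\,dx+JY\,dy \ , \qquad \omega:=-aw_y\,dx+bw_x\,dy \ .
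\ee
Indeed, $d\alpha+\alpha\wedge\alpha$ equals $e_3\,dx\wedge dy$ times the
left hand side of \rf{Gauss}. The coefficient of $k$ in $\alpha$ is
\[
 \theta:=ue_2\,dx-ve_1\,dy \ .
\]
For $c=0$ the form $\alpha$ is the $so(3)$-valued Gauss-Weingarten form.
For $c\neq0$ the two signs of $k$ give the two components of the
Gauss-Weingarten form in $so(4,\C)\simeq\g\oplus\g$. Everything below holds
for either sign.

We use Marvan's notion of a spectral parameter \cite{Ma1}. A {\it local
function} is a germ of a complex valued analytic function of $x,y,w$ and
finitely many derivatives of $w$, taken modulo \rf{Gauss} and its
differential consequences. From now on $d$ is the total differential. A
{\it deformation} of $\alpha$ is a formal series
$\alpha(\lambda)=\alpha+\lambda\alpha_1+\lambda^2\alpha_2+\ldots$ of
$\g$-valued forms with local coefficients which has zero curvature. It is
{\it trivial} if $\alpha(\lambda)=G^{-1}\alpha G+G^{-1}dG$ for an
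$SL(2,\C)$-valued series $G=1+\lambda G_1+\ldots$ with local coefficients.
We say that $\alpha$ {\it admits a spectral parameter} if it has a
nontrivial deformation. The orders of the $\alpha_j$ may grow with $j$, and
explicit dependence on $x,y$ is allowed.

The main result can now be stated precisely. {\it For a Weingarten class in
the space of curvature $c$ the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The form $\alpha$ admits a spectral parameter.
\item[\rm(ii)] The class belongs to an analytic family of classes \rf{Cod}
in spaces of nonconstant curvature $c(\lambda)$, all of which have the same
Gauss equation up to a constant factor.
\item[\rm(iii)] The functions $1,P,Q,PQ$ are linearly dependent.
\item[\rm(iv)] The relation $k_2=f(k_1)$ satisfies, for some real constant
$C$,
\be \label{ODE}
 (k_1-f)\big((k_1-f)f_{k_1k_1}+2f_{k_1}(1+f_{k_1})\big)
 =C\,(k_1f+c)\,|f_{k_1}|^{3/2} \ .
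\ee
\end{itemize}}
\noindent The normalization $pv-qu=1$ prevents $c$ from being changed in
(ii) by a homothety.

We begin with the meaning of (iii). It holds exactly in the following two
cases:
\begin{itemize}
\item[(L)] $a:b=a_0:b_0$ is constant,
\item[(E)] $S\not\equiv0$ and $(P-P_0)(Q-Q_0)=m$, with constants $P_0$,
$Q_0$ and $m\neq0$.
\end{itemize}
Indeed, in case (L) the function $b_0P-a_0Q$ is constant. Conversely, if
$S\equiv0$, then $P,Q$ are nonzero constants and $aQ+bP=0$, which gives
(L). If $S\not\equiv0$, then $P,Q$ are not constant. A relation without the
term $PQ$ then gives (L) on differentiation, and a relation with this term
gives (E). In case (E) differentiation yields
\be \label{E1}
 a(Q-Q_0)+b(P-P_0)=0 \ .
\ee

Equations \rf{Cod} and \rf{Gauss} keep their form when $w$ is
reparameterized. Allowing a complex change of $w$, we can achieve $ab=-1$,
i.e.,
\be \label{norm}
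 a=-e^{2h} \ , \quad b=e^{-2h} \ , \qquad \kappa:=h' \ , \qquad
 a'=2\kappa a \ , \quad b'=-2\kappa b \ .
\ee
Case (L) means $\kappa\equiv0$. In case (E) equation \rf{E1} gives
\be \label{sigma}
 P=P_0+\sigma a \ , \quad Q=Q_0-\sigma b \ , \quad \sigma^2=m \ , \qquad
 S=\sigma\kappa \ ,
\ee
the last equality being the derivative of the first one. Conversely, if
$S=\sigma\kappa$ with constant $\sigma$, then \rf{sys} integrates to the
first two equalities and (iii) follows. Thus (iii) holds if and only if
$\kappa$ is a constant multiple of $S$. If (iii) fails, then $\kappa$ and
$S$ are linearly independent.

In an arbitrary parameter $\kappa=(\ln(a/b))'/(4\sqrt{-ab})$. Taking
$w=k_1$ we obtain
\[
 \kappa=\pm\frac{(k_1-f)f''+2f'(1+f')}{4\,(f')^{3/2}} \ , \qquad
 S=\frac{k_1f+c}{k_1-f} \ .
\]
Therefore (iii) is equivalent to (iv). Case (L) is $C=0$, and its solutions
are the linear relations between $1$, $k_1+k_2$ and $k_1k_2$.

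Next we show that (iii) implies (ii). Here $w$ is a real parameter. In case
(L) we keep $a,b,S$ and put
\be \label{famL}
 P_\lambda=P+\lambda a_0 \ , \quad Q_\lambda=Q-\lambda b_0 \ , \quad
 c(\lambda)=c+\lambda(a_0Q-b_0P)-a_0b_0\lambda^2 \ .
\ee
In case (E) we put, for $t=1+\lambda$,
\be \label{famE}
\begin{array}{l}
 a_t=ta \ , \qquad b_t=tb \ , \qquad S_t=tS \ , \\[1ex]
 P_t=P_0+t^2(P-P_0) \ , \qquad Q_t=Q_0+t^2(Q-Q_0) \ ,
\end{array}
\ee
\be \label{curve}
 c(t)=P_tQ_t-S_t^2=mt^4+(c-m-P_0Q_0)\,t^2+P_0Q_0 \ .
\ee
Both families satisfy \rf{sys}; for the third equation in case (E) one uses
\rf{E1}. The Gauss equation is unchanged in case (L) and is multiplied by
$t$ in case (E). In neither case is the curvature constant.

It remains to find $u,v,p,q$ for these families. We choose $w_0$ with
$pP\neq0$. At $w_0$ we keep the value of $u$, determine $p$ from
$p^2+c(\lambda)u^2=P_\lambda$ by continuity, and determine $q,v$ from the
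linear system
\[
 pq+c(\lambda)uv=S_\lambda \ , \qquad pv-qu=1 \ ,
\]
whose determinant is $P_\lambda\neq0$. The last equation of \rf{sys} then
gives $q^2+c(\lambda)v^2=Q_\lambda$ at $w_0$. We extend these values by the
linear differential equations \rf{Cod}. The expressions \rf{PQS} and the
prescribed functions $P_\lambda,Q_\lambda,S_\lambda$ solve the same linear
system with the same initial values, so they coincide. This proves (ii).

Thus in case (E) we have the linear problem
\be \label{Lax}
 d\Psi=\Psi\big(t\omega e_3+(p_te_1+ku_te_2)\,dx+(q_te_2-kv_te_1)\,dy\big)
 \ , \qquad k^2=c(t) \ .
\ee
The spectral curve $k^2=c(t)$ is elliptic if $P_0Q_0\neq0$ and
\[
 \Delta:=(c-m-P_0Q_0)^2-4mP_0Q_0\neq0 \ .
\]
The constants are arbitrary. One may take $w=P$, define $Q$ by (E) and
$S=\sqrt{PQ-c}$ on an interval where $P>0$ and $PQ>c$, and read off $a,b$
from \rf{sys}. The Gauss equation is then
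$(Q_x/S)_x+(P_y/S)_y+2S=0$.

Surfaces of constant mean curvature $H$ are given by $u=v=e^w$ and
$p,q=He^w\pm\frac12e^{-w}$. They belong to case (L), and \rf{famL} is
realized by $H\rightarrow H+\lambda$ with $H^2+c$ fixed. This is the family
of \cite{Ci}. The simplest example of case (E) is $c=P_0=Q_0=0$, $m=S=1$.
It gives the constant astigmatism equation $P_{yy}+(1/P)_{xx}+2=0$ of
\cite{BM1}. By \rf{famE} the same equation governs the surfaces
\[
 k_1k_2+\frac1{R^2}=t\,(k_1-k_2) \ , \qquad \frac1{R^2}=t^2(t^2-1) \ ,
 \qquad t>1 \ ,
\]
in the sphere of radius $R$. On the other hand, the Euclidean relation
$1/k_2-1/k_1={\rm const}\neq0$ violates \rf{ODE} for every $c\neq0$.

We turn to the Sym formula. Let $\Psi_\pm$ solve the linear problem for
$\pm k\neq0$, with $\Psi_\pm=1$ at a base point. As in Bobenko's formulas
for constant mean curvature \cite{Bob}, we put
\[
 {\bf r}=k^{-1}\Psi_+\Psi_-^{-1} \ , \qquad {\bf n}=2\Psi_+e_3\Psi_-^{-1} \ .
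\]
Since $\theta$ anticommutes with $e_3$, we have
\be \label{dr}
 d{\bf r}=2\Psi_+\theta\,\Psi_-^{-1} \ , \qquad
 d{\bf n}=2\Psi_+(qe_1\,dy-pe_2\,dx)\Psi_-^{-1} \ .
\ee
For $c>0$ the $\Psi_\pm$ are unit quaternions. Hence $\bf r$ is a surface
in the sphere of radius $R=1/k$, with the normal $\bf n$ and the forms
\rf{forms}. For $c<0$ the $\Psi_\pm$ are complex conjugate. Then $\bf r$
lies on a hyperboloid in the Minkowski space of quaternions with imaginary
scalar part and real vector part, and has the same forms.

Consider now a class in $\E^3$ satisfying (iii), together with its family
\rf{famL} or \rf{famE}. As $\lambda\rightarrow0$, both $\Psi_\pm$ converge,
locally uniformly, to the solution $\Psi_0$ for the Euclidean class. By
\rf{dr} the limit
\[
 F=\lim_{\lambda\rightarrow0}\,({\bf r}-k^{-1})
\]
exists and satisfies $dF=2\Psi_0\theta\Psi_0^{-1}$. It is the surface in
$\E^3$ with the forms \rf{forms}. If $c(\lambda)$ has a simple zero, then
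$k$ is a coordinate on the spectral curve, $\lambda$ is an even function of
$k$, and $\Psi_\pm=\Psi(\pm k)$. Therefore
\be \label{Sym}
 F=\lim_{k\rightarrow0}\frac{\Psi(k)-\Psi(-k)}{k}\,\Psi(-k)^{-1}
 =2\,\frac{\p\Psi}{\p k}\,\Psi^{-1}\Big|_{k=0} \ ,
\ee
which is the Sym formula. Otherwise $c(\lambda)$ equals $-a_0b_0\lambda^2$
or $m(t^2-1)^2$. Then $k$ is analytic in $\lambda$, and the same limit
gives the Sym formula with two branches,
$F=(dk/d\lambda)^{-1}\p_\lambda(\Psi_+-\Psi_-)\Psi_0^{-1}$ at $\lambda=0$.

To see that (ii) implies (i), we replace $\lambda$ by $\lambda^2$ if
necessary, so that $k(\lambda)$ is analytic. The family gives a deformation
\[
 \alpha(\lambda)=t\omega e_3+X_\lambda dx+JY_\lambda dy \ ,
\]
where $t(\lambda)$ is the factor in the Gauss equation and $t(0)=1$.
Suppose that $dG=G\alpha(\lambda)-\alpha G$. If $G_j$ were the first
coefficient containing derivatives of $w$, say of order $n\geq1$, then
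$dG_j$ would have order $n+1$, while the corresponding coefficient on the
right has order at most $n$. Hence $G=G(x,y,w)$. The coefficient of
$w_y\,dx$ gives $tGe_3=e_3G$, so $t=1$ and $G$ commutes with $e_3$. It
follows that $X_\lambda,Y_\lambda$ arise from $X,Y$ by a common rotation of
$\Pi$. But then $k(\lambda)=X_\lambda\wedge Y_\lambda$ is constant,
contrary to (ii).

The main step is to prove that (i) implies (iii). From now on we use the
normalization \rf{norm} and make the following assumption:
\begin{itemize}
\item[(H)] either (iii) fails, or the class is of type (E) with
$\Delta\neq0$.
\end{itemize}
The second alternative will give the uniqueness of the parameter. In both
cases $\kappa S\not\equiv0$. Identities obtained after division by $\kappa$
or by another nonzero analytic function extend by analyticity.

Let $D_\pm:=e^{-h}D_x\pm e^hD_y$ be the total derivatives along the
characteristics, and let $r:=D_+w$, $s:=D_-w$. Direct differentiation gives
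\be \label{char}
 [D_-,D_+]=\kappa\,(rD_+-sD_-) \ , \qquad D_-r=\kappa r^2-S \ , \qquad
 D_+s=\kappa s^2-S \ .
\ee
Each of the last two equations is equivalent to \rf{Gauss}. (Riccati
equations of this kind go back to Lax \cite{Lax}.) Local functions are thus
functions of the independent variables $x,y,w$, $r_j:=D_+^{j-1}r$ and
$s_j:=D_-^{j-1}s$, $j\geq1$. We have
\be \label{Drj}
 D_-r_j=(j+1)\kappa\,r\,r_j+f_j+s\,g_j \qquad (j\geq2) \ ,
\ee
where $f_j,g_j$ depend only on $w,r_1,\ldots,r_{j-1}$. This follows by
induction from
\[
 D_-r_{j+1}=(D_+-\kappa s)D_-r_j+\kappa r\,r_{j+1} \ , \qquad
 (D_+-\kappa s)(sg)=sD_+g-Sg \ .
\]

We put $\nabla\chi:=d\chi+[\alpha,\chi]$ for $\g$-valued functions and
$\nabla\tau:=d\tau+\alpha\wedge\tau+\tau\wedge\alpha$ for one-forms. Since
$\omega(D_+)=r$ and $\omega(D_-)=-s$, the components of $\nabla$ are
\[
 \nabla_+=D_++rJ+\ad M_+ \ , \qquad \nabla_-=D_--sJ+\ad M_- \ ,
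\]
where $M_\pm:=e^{-h}X\pm e^hJY$ satisfy $M_\pm'=-\kappa M_\mp\pm JM_\pm$.
The reflection $y\rightarrow-y$, combined with $k\rightarrow-k$ and with
the automorphism $(e_1,e_2,e_3)\rightarrow(e_1,-e_2,-e_3)$, preserves the
form of \rf{alpha} and exchanges $\nabla_+$ and $\nabla_-$. The vectors
$N:=e^{-wJ}M_-$ and $N_+:=e^{-wJ}M_+$ satisfy
\be \label{N}
 N_+'=-\kappa N \ , \qquad N'=-\kappa N_+-2JN \ , \qquad N_+\wedge N=-2S \ .
\ee

The values of $N(w)$ span $\Pi$. Indeed, suppose that $N=n(w)N_0$ with a
constant vector $N_0$. By \rf{N} the number $N_+\wedge N_0$ is constant, so
$n$ is a constant multiple of $S$. Moreover
\[
 0=N'\wedge N=2(\kappa S+N\cdot N) \ .
\]
Hence $\kappa$ is a multiple of $S$, and by (H) we are in case (E) with
$\Delta\neq0$. In this case $N\cdot N=bP-aQ+2k$ and
$\kappa S=(PQ-k^2)/\sigma$, so \rf{sigma} gives
\[
 \sigma(\kappa S+N\cdot N)=P_0Q_0-(\sigma-k)^2 \ .
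\]
This cannot vanish, because
$\Delta=(P_0Q_0-(\sigma-k)^2)(P_0Q_0-(\sigma+k)^2)$.

The bound on the order will come from the following statement.
\begin{itemize}
\item[(A)] {\it If a local $\g$-valued function $\Gamma$ satisfies
$\nabla_-\Gamma=\zeta\Gamma$ with a local scalar function $\zeta$, then
$\Gamma=0$. The same holds for $\nabla_+$.}
\end{itemize}
We prove it by means of a characteristic Lie algebra, a tool taken from the
theory of hyperbolic equations (see \cite{ZMHS}). By the reflection it
suffices to consider $\nabla_-$.

Suppose that $\Gamma\neq0$. On an open set we can rescale $\Gamma$ so that
one of its components equals $1$. Then $\zeta$ is the corresponding
component of $-sJ\Gamma+[M_-,\Gamma]$. If $\Gamma$ depended on some $s_j$,
with $j$ maximal, then $s_{j+1}$ would occur in $D_-\Gamma$ and nowhere
else in the equation. Therefore $\Gamma=\Gamma(x,y,w,r_1,\ldots,r_n)$ for
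some $n\geq1$. On such functions
$\nabla_-=s(V_0-J)+(V_1+\ad M_-)$, where by \rf{Drj}
\[
\begin{array}{l}
 V_0=\p_w+\sum_{j=2}^ng_j\,\p_{r_j} \ , \\[1.5ex]
 V_1=e^{-h}\p_x-e^h\p_y+(\kappa r^2-S)\p_r
 +\sum_{j=2}^n\big((j+1)\kappa rr_j+f_j\big)\p_{r_j} \ .
\end{array}
\]
Separating the powers of $s$, we see that both $V_0-J$ and $V_1+\ad M_-$
map $\Gamma$ to a scalar function times $\Gamma$. This property is
inherited by commutators, in particular by
\[
 W_i:=\big(\ad(V_0-J)\big)^i(V_1+\ad M_-) \ , \qquad i\geq0 \ .
\]
The $W_i$ do not contain $\p_w$, so we can restrict them to a fixed value
of $w$, which we take to be $0$ after a shift. Let $\mathfrak L$ be the
complex Lie algebra generated by the restrictions.

Every element of $\mathfrak L$ is the sum of a vector field and of $\ad Z$
with a constant $Z\in\g$. In the vector field the coefficients of
$\p_x,\p_y$ are constant, and the coefficient of $\p_r$ is a quadratic
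polynomial in $r$. For $j\geq2$ the coefficient of $\p_{r_j}$ is $r_j$
times a function of $r$, plus a function of $r_1,\ldots,r_{j-1}$. Indeed,
this shape (with $w$ as a parameter) is preserved by $\ad V_0$ and by
commutators. Taking the $\p_r$-component and taking $Z$ we get two
homomorphisms
\[
 \pi_1:\mathfrak L\rightarrow{\rm span}(\p_r,r\p_r,r^2\p_r) \ , \qquad
 \pi_2:\mathfrak L\rightarrow\g \ ,
\]
and
\be \label{pi}
 \pi_1W_i=\big(\kappa^{(i)}(0)\,r^2-S^{(i)}(0)\big)\p_r \ , \qquad
 \pi_2W_i=(\p_w-J)^iM_-\big|_{w=0}=N^{(i)}(0) \ .
\ee
The $N^{(i)}(0)$ span $\Pi$, which generates $\g$. Hence $\pi_2$ is onto.

The vector fields of the elements of $\ker\pi_1$ form a solvable algebra.
Indeed, their commutators contain no $\p_x,\p_y,\p_r$, and their
coefficient of $\p_{r_j}$ depends only on $r_1,\ldots,r_{j-1}$. Each
further passage to the derived algebra removes one more $\p_{r_j}$. Thus
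some term of the derived series of $\ker\pi_1$ consists of operators
$\ad Z$ alone.

The ideal $\pi_2(\ker\pi_1)$ is $0$ or $\g$. If it were $\g$, then all
terms of the derived series would be mapped onto $\g$, and $[Z,\Gamma]$
would be proportional to $\Gamma$ for every $Z\in\g$. This is impossible,
since $\g$ has no invariant line. Therefore $\pi_2=\phi\circ\pi_1$ for a
surjective homomorphism $\phi$. Counting dimensions, we see that $\pi_1$ is
onto and $\phi$ is an isomorphism. In case (E) this is already a
contradiction, because all $\pi_1W_i$ are multiples of $(r^2-\sigma)\p_r$.

If (iii) fails, we sum the Taylor series in \rf{pi} and obtain
\[
 N=\kappa E_1-SE_2 \ , \qquad E_1:=\phi(r^2\p_r) \ , \quad E_2:=\phi(\p_r) \ .
\]
The vectors $E_1,E_2$ are independent and nilpotent, hence isotropic. They
lie in $\Pi$, because $\kappa$ and $S$ are independent. Thus
$JE_1=\iota E_1$ and $JE_2=-\iota E_2$ with $\iota^2=-1$. We put
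$\Sigma:=S/\kappa$ and $L:=\kappa'/\kappa$. The second equation of \rf{N}
gives
\[
 N_+=-(L+2\iota)E_1+\big(\Sigma'+(L-2\iota)\Sigma\big)E_2 \ .
\]
The third one becomes $(4\iota\Sigma-\Sigma')\,E_1\wedge E_2=-2\Sigma$.
Hence $\Sigma'=\beta\Sigma$ with a constant $\beta$, and $\beta\neq0$ since
$\Sigma$ is not constant. The two components of the first equation of
\rf{N} now read
\[
 L'=\kappa^2 \ , \qquad \beta(\beta+L-2\iota)+L'=\kappa^2 \ .
\]
Hence $L$ is constant and $\kappa\equiv0$. This contradiction proves (A).

Next we consider $\g$-valued forms $\tau$ with local coefficients such that
\be \label{coc}
 \nabla\tau+\gamma\,uv\,e_3\,dx\wedge dy=0 \ ,
\ee
where $\gamma$ is a constant, taken to be zero if $c\neq0$. For $\gamma=0$
this is the equation for the first term of a deformation. The additional
term is $\gamma\,\theta\wedge\theta$ and will appear at the second order.
Subtracting $\nabla\chi$ from $\tau$, with $\chi$ local, does not affect
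\rf{coc}. We claim the following.
\begin{itemize}
\item[(B)] {\it Up to a term $\nabla\chi$, every solution of \rf{coc} has
the form
\be \label{nf}
 \tau=\ep\,\omega e_3+(U+\mu e_3)\,dx+(JV+\nu e_3)\,dy \ ,
\ee
where $\ep=\ep(x,y)$, while the scalars $\mu,\nu$ and the vectors
$U,V\in\Pi$ depend only on $x,y,w$.}
\end{itemize}

Let $A:=\tau(D_+)$ and $B:=\tau(D_-)$. By \rf{char} equation \rf{coc} reads
\be \label{AB}
 (\nabla_--\kappa r)A-(\nabla_+-\kappa s)B=-2\gamma uv\,e_3 \ .
\ee
We say that $\tau$ has type $(n,l)$, with $n,l\geq1$, if $A$ contains no
$r_j$ with $j>n$ and no $s_j$ with $j\geq l$, while $B$ contains no $r_j$
with $j\geq n$ and no $s_j$ with $j>l$. Every $\tau$ has some type. By
\rf{Drj} and its reflected version, the $B$-term of \rf{AB} is at most
linear in $r_n$. Differentiating \rf{AB} twice with respect to $r_n$ we
obtain, also for $n=1$,
\[
 \nabla_-A_{r_nr_n}+(2n+1)\kappa r\,A_{r_nr_n}=0 \ .
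\]
By (A), the function $A$ is at most linear in $r_n$.

If $n\geq2$, we choose $\chi(x,y,w,r_1,\ldots,r_{n-1},s_1,\ldots,s_{l-1})$
with $\chi_{r_{n-1}}=A_{r_n}$. The form $\tau-\nabla\chi$ still has type
$(n,l)$, and its component $A$ is free of $r_n$. The coefficient of $r_n$
in \rf{AB} then shows that the new $B$ is free of $r_{n-1}$. So the type
has been lowered to $(n-1,l)$. The number $l$ is lowered in the same way.

We arrive at type $(1,1)$, where $A=A_1r+A_0$ and $B=B_1s+B_0$ with
coefficients depending on $x,y,w$. Subtracting $\nabla\chi$, where
$\chi=\chi(x,y,w)$ and $2\chi'=A_1+B_1$, we achieve $A_1=-B_1=:\Lambda$.
Then $\tau-\Lambda\omega$ contains no derivatives of $w$. Since
$d\omega=-S\,dx\wedge dy$, the only term of \rf{coc} quadratic in $w_x,w_y$
is $\Lambda'\,dw\wedge\omega$. Hence $\Lambda'=0$. Finally, subtracting
$\nabla\chi$ with $\chi=\chi(x,y)$ changes $\Lambda$ by $-J\chi$, and so
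removes its component in $\Pi$. This proves (B).

We substitute \rf{nf} into \rf{coc} and collect the coefficients of $w_x$,
$w_y$ and $1$. The result is
\begin{align}
 &U'=a(V+\ep Y) \ , \quad V'=b(U+\ep X) \ , \quad \mu'=a\ep_y \ , \quad
 \nu'=-b\ep_x \ , \label{e1} \\
 &JV_x-\mu Y=U_y+\nu JX=:Z \ , \label{e2} \\
 &X\cdot V+Y\cdot U+\gamma uv=\ep S-K \ , \qquad K:=\nu_x-\mu_y \ . \label{e3}
\end{align}
Note that $K'=-b\ep_{xx}-a\ep_{yy}$. We introduce
\[
 \dot P:=2X\cdot U+\gamma u^2 \ , \quad \dot Q:=2Y\cdot V+\gamma v^2 \ , \quad
 \dot S:=X\cdot V+Y\cdot U+\gamma uv \ .
\]
From \rf{e1} and \rf{e3} we get
\[
 \dot P'=2a(2\ep S-K) \ , \quad \dot Q'=2b(2\ep S-K) \ , \quad
 \dot S'=a\dot Q+b\dot P+\ep S' \ .
\]
Comparing the last equation with the derivative of \rf{e3} we find
$b(\dot P-\ep_{xx})+a(\dot Q-\ep_{yy})=0$. Hence, for some function $\rho$,
\be \label{rho1}
 \dot P=\ep_{xx}+a\rho \ , \qquad \dot Q=\ep_{yy}-b\rho \ .
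\ee
The formulas for $\dot P'$ and $\dot Q'$ become
$\pm\rho'+2\kappa\rho=2(2\ep S-K)$. Therefore
\be \label{rho2}
 \rho=\rho(x,y) \ , \qquad \kappa\rho=2\ep S-K \ .
\ee

Differentiating both sides of \rf{e2} with respect to $w$ and using
\rf{e1}, we see that there is a vector $T\in\Pi$ such that
\be \label{T1}
 JU_x+2\ep_xJX-\mu X=aT \ , \qquad V_y+2\ep_yY+\nu JY=bT \ .
\ee
One more differentiation gives
\[
 T'+2\kappa T=Z+3\ep_xJY-\ep_yX \ , \qquad
 T'-2\kappa T=Z+3\ep_yX-\ep_xJY \ ,
\]
and consequently
\be \label{T2}
 \kappa T=\ep_xJY-\ep_yX \ , \qquad Z=T'-\ep_xJY-\ep_yX \ .
\ee

Suppose now that (iii) fails, so that $\Sigma=S/\kappa$ depends on $w$. We
show that $\ep=0$. Computing $\dot P_x=2X\cdot U_x$ and
$\dot Q_y=2Y\cdot V_y$ from \rf{T1}, \rf{T2}, and comparing with \rf{rho1},
we obtain
\[
 \ep_{xxx}+a\rho_x=2\ep_x(a\Sigma-2P) \ , \qquad
 \ep_{yyy}-b\rho_y=-2\ep_y(b\Sigma+2Q) \ .
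\]
The derivatives of these equations with respect to $w$ are
\[
 \kappa\rho_x=\ep_x(\Sigma'-2\kappa\Sigma) \ , \qquad
 \kappa\rho_y=-\ep_y(\Sigma'+2\kappa\Sigma) \ .
\]
Thus $\ep_y\rho_x+\ep_x\rho_y=-4\ep_x\ep_y\Sigma$. Only $\Sigma$ depends on
$w$ here, so $\ep_x\ep_y=0$. By analyticity $\ep_y\equiv0$ or
$\ep_x\equiv0$.

If $\ep_y\equiv0$, then $T$ and $Z$ do not depend on $y$. We have
$V_x=-J(Z+\mu Y)$ and $V_y=bT-\nu JY$, and the equality $V_{xy}=V_{yx}$
gives
\[
 \kappa K=b\ep_{xx}=-K' \ .
\]
Hence $K=K_0(x,y)e^{-h}$, and $\kappa=\ep_{xx}K_0^{-1}e^{-h}$ wherever
$K_0\neq0$. So $K/\kappa$ does not depend on $w$. If $\ep_x\equiv0$, then
$U_{xy}=U_{yx}$ gives in the same way $\kappa K=-a\ep_{yy}=K'$. Now $K$
and, where $K\neq0$, also $\kappa$ are proportional to $e^h$, with the same
conclusion. In both cases \rf{rho2} shows that
$2\ep\Sigma=\rho+K/\kappa$ does not depend on $w$. Therefore $\ep=0$.

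The solutions with $\ep=0$ are described as follows, under either
alternative of (H).
\begin{itemize}
\item[(C)] {\it If $\ep=0$, then $\gamma=0$. Moreover, $\tau=\nabla\chi$
for $c\neq0$, and $\tau=\psi\theta+\nabla\chi$ with a constant $\psi$ for
$c=0$.}
\end{itemize}
Indeed, $T=Z=0$ by \rf{T2}, and $V_{xy}=V_{yx}$ gives $K=0$. Thus $\mu,\nu$
do not depend on $w$, and $\mu\,dx+\nu\,dy=d\varphi$. Since
\[
 \nabla(\varphi e_3)=d\varphi\,e_3-\varphi JX\,dx-J(\varphi JY)\,dy \ ,
\]
we may assume $\mu=\nu=0$. By \rf{e2} and \rf{T1} the vectors $U,V$ then
depend on $w$ alone. By \rf{e3}, \rf{rho1} and \rf{rho2} we have
$\dot P=\dot Q=\dot S=0$.

Let $c\neq0$, so that $\gamma=0$ and $X\wedge Y\neq0$. The equations
$X\cdot U=Y\cdot V=0$ give $U=\varphi_1JX$ and $V=\varphi_2JY$. Then
$\dot S=(\varphi_1-\varphi_2)k=0$, and \rf{e1} gives $\varphi_1'=0$. Hence
$\tau=-\nabla(\varphi_1e_3)$.

Let $c=0$, so that $X=pe_1$ and $Y=qe_1$. The definitions alone give the
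identity
\be \label{obs}
 Q\dot P+P\dot Q-2S\dot S=\gamma\,(pv-qu)^2=\gamma \ .
\ee
Hence $\gamma=0$, and $U,V$ are multiples of $e_2$. Their coefficients
solve the linear system which has the basis $(p,q)$, $(u,v)$. So they are
equal to $\varphi_1(p,q)+\psi(u,v)$ with constants $\varphi_1,\psi$. This
means that $\tau=\psi\theta-\nabla(\varphi_1e_3)$, and (C) is proved.

Now we can show that every deformation is trivial when (iii) fails. Suppose
that, after a gauge transformation,
$\alpha(\lambda)=\alpha+\lambda^n\alpha_n+\ldots$ Then $\nabla\alpha_n=0$.
The gauge transformation $\exp(-\lambda^j\chi)$ changes $\alpha_j$ by
$-\nabla\chi$ and leaves the lower terms unchanged. For $c\neq0$ it removes
$\alpha_n$, by (B) and (C).

For $c=0$ we can achieve $\alpha_n=\psi\theta$. The coefficients $\alpha_j$
with $n<j<2n$ also satisfy $\nabla\alpha_j=0$, and we make them constant
multiples of $\theta$, one after another. At the order $2n$ the zero
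curvature condition is
\[
 \nabla\alpha_{2n}+\psi^2\,\theta\wedge\theta=0 \ .
\]
This is \rf{coc} with $\gamma=\psi^2$, so $\psi=0$ by (B) and (C). In both
cases $\alpha_n$ has been removed. The product of the successive gauge
transformations converges as a formal series in $\lambda$. Thus (i) implies
(iii), and the proof of the main result is complete.

The same formulas show that the radius is generically the only spectral
parameter. {\it For a class of type {\rm(E)} with $\Delta\neq0$, every
deformation without explicit dependence on $x,y$ is gauge equivalent to
\rf{Lax}, with the point $(t,k)$ of the spectral curve depending formally
on $\lambda$.}

To prove this, we take as a coordinate on the curve $z=t-1$ if $c\neq0$,
and $z=k$ if $c=0$. The second choice is legitimate, because for $c=0$ we
have $dc/dt=2(m-P_0Q_0)$ at $t=1$, and $\Delta=(m-P_0Q_0)^2\neq0$. Let
$\hat\alpha(z)$ be the form in \rf{Lax}, and let
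$\tau_0:=\p_z\hat\alpha(0)$.

Let $\nabla\tau=0$, where $\tau$ does not contain $x,y$ explicitly. The
reduction (B) can be carried out without introducing $x,y$. Then $\ep$ is
constant and $T=0$, so \rf{T1} gives $\mu=\nu=0$. If $c\neq0$, then
$\tau_0$ has the form \rf{nf} with $\ep=1$, and we apply (C) to
$\tau-\ep\tau_0$. If $c=0$, then $\tau_0=\theta$. In this case \rf{e3},
\rf{rho1}, \rf{rho2} and \rf{sigma} give
\[
 \dot P=2\ep(P-P_0) \ , \qquad \dot Q=2\ep(Q-Q_0) \ , \qquad \dot S=\ep S \ .
\]
The left hand side of \rf{obs} is then $2\ep(m-P_0Q_0)$. Hence $\ep=0$, and
(C) applies to $\tau$. In both cases $\tau=\psi\tau_0+\nabla\chi$, where
$\psi$ is constant and $\chi$ does not contain $x,y$.

Suppose now that a deformation differs from $\hat\alpha(z(\lambda))$ by
$\lambda^n\tau+\ldots$ Both have zero curvature, so $\nabla\tau=0$. We
remove $\tau$ by adding $\psi\lambda^n$ to $z(\lambda)$ and applying
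$\exp(-\lambda^n\chi)$ to the deformation. Induction on $n$, starting from
$z=0$, completes the proof.

Finally, we compare the results with the literature. For $c=0$ and the
radii $\varrho_j=1/k_j$ we have
\[
 d\ln P=\frac{2\,d\varrho_1}{\varrho_2-\varrho_1} \ , \qquad
 d\ln Q=\frac{2\,d\varrho_2}{\varrho_1-\varrho_2} \ .
\]
Condition (iii) says that $P$ and $Q$ have the same Schwarzian derivative.
With dots denoting $d/d\varrho_2$, this reads
\[
 \dddot\varrho_1=\frac{3\ddot\varrho_1^{\,2}}{2\dot\varrho_1}
 -\frac{\dot\varrho_1-1}{\varrho_1-\varrho_2}\,\ddot\varrho_1
 +\frac{2\dot\varrho_1(\dot\varrho_1^{\,2}-1)}{(\varrho_1-\varrho_2)^2} \ ,
\]
which is the governing equation of Baran and Marvan \cite{BM2}. The
Euclidean classes and their integrability are therefore due to them, and
their linear problem already has the parameter as a factor of $\omega$. The
family \rf{famL} is the known Lawson correspondence. As far as we know, the
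new results are the completeness and the uniqueness in all orders, the
classification for $c\neq0$, and the identification \rf{curve} of the
parameter with the ambient curvature, which leads to \rf{Sym} beyond the
linear Weingarten case.

Like \cite{BM2}, we have considered only families which pass through the
Gauss-Weingarten form and stay in its complexified Lie algebra, and
removability has been understood formally. Whether larger algebras, such as
the Clifford algebras proposed in \cite{Ci}, give further Weingarten
classes remains open. It would also be interesting to compare the focal
surfaces of the family \rf{famE} with Bianchi's correspondences between
isometric deformations of quadrics \cite{Bi}, to which we expect them to be
related.

\begin{thebibliography}{99}

\bibitem{BM1} H.~Baran, M.~Marvan, On integrability of Weingarten surfaces:
a forgotten class, {\it J. Phys. A} {\bf 42} (2009) 404007;
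arXiv:1002.0989.

\bibitem{BM2} H.~Baran, M.~Marvan, Classification of integrable Weingarten
surfaces possessing an $sl(2)$-valued zero curvature representation,
{\it Nonlinearity} {\bf 23} (2010) 2577--2597; arXiv:1002.0992.

\bibitem{Bi} L.~Bianchi, {\it Lezioni di geometria differenziale},
vol.~III, Spoerri, Pisa 1909.

\bibitem{Bob} A.~I.~Bobenko, All constant mean curvature tori in $R^3$,
$S^3$, $H^3$ in terms of theta-functions, {\it Math. Ann.} {\bf 290} (1991)
209--245.

\bibitem{BHR} F.~E.~Burstall, U.~Hertrich-Jeromin, W.~Rossman, Lie geometry
of linear Weingarten surfaces, {\it C. R. Math. Acad. Sci. Paris} {\bf 350}
(2012) 413--416; Discrete linear Weingarten surfaces, {\it Nagoya Math. J.}
{\bf 231} (2018) 55--88.

\bibitem{Ci} J.~L.~Cie\'sli\'nski, A geometric interpretation of the
spectral parameter for surfaces of constant mean curvature,
arXiv:nlin/0606009.

\bibitem{DS} A.~Doliwa, P.~M.~Santini, An elementary geometric
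characterization of the integrable motions of a curve, {\it Phys. Lett. A}
{\bf 185} (1994) 373--384.

\bibitem{La} H.~B.~Lawson, Complete minimal surfaces in $S^3$, {\it Ann. of
Math.} {\bf 92} (1970) 335--374.

\bibitem{Lax} P.~D.~Lax, Development of singularities of solutions of
nonlinear hyperbolic partial differential equations, {\it J. Math. Phys.}
{\bf 5} (1964) 611--613.

\bibitem{Ma1} M.~Marvan, On the spectral parameter problem, {\it Acta Appl.
Math.} {\bf 109} (2010) 239--255; arXiv:0804.2031.

\bibitem{Ma2} M.~Marvan, On integrable nets in general and concordant
Chebyshev nets in particular, {\it SIGMA} {\bf 21} (2025) 029;
arXiv:2403.12626.

\bibitem{RS} C.~Rogers, W.~K.~Schief, {\it B\"acklund and Darboux
transformations}, Cambridge University Press, Cambridge 2002.

\bibitem{Sym} A.~Sym, Soliton surfaces and their applications, in:
{\it Geometric aspects of the Einstein equations and integrable systems},
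Lecture Notes in Physics {\bf 239}, Springer, Berlin 1985, 154--231.

\bibitem{ZMHS} A.~V.~Zhiber, R.~D.~Murtazina, I.~T.~Habibullin,
A.~B.~Shabat, Characteristic Lie rings and integrable models in
mathematical physics, {\it Ufa Math. J.} {\bf 4} (2012), no.~3, 17--85.

\end{thebibliography}

\end{document}
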